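\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[a4paper,total={7in,10in}]{geometry}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bs}{\bm{\sigma}}
\newcommand{\hz}{\hat{\bm z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fp}{\operatorname{fp}\!\!\int_0^\infty}
\allowdisplaybreaks

\begin{document}

\title{\bf The Yukawa potential and two pion exchange in a magnetic field\\ at next-to-next-to-leading chiral order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complete finite range potential between two nucleons in a constant magnetic field is derived through next-to-next-to-leading order of chiral effective field theory, to all orders in $eB/m_\pi^2$. So far this dependence was known only at leading order, where the force between like nucleons does not feel the field. The one loop pion-nucleon vertices are obtained in terms of Gamma and Hurwitz zeta functions. They are anisotropic and contain terms linear in $eB$. The two pion exchange, which is of the same order, is expressed through the static charged pion propagator and needs no new parameter. For two neutrons in the spin singlet near $2$\,fm, its weak field correction is repulsive and more than ten times larger than the correction to one pion exchange. At large distances, any nonzero field reduces the two pion exchange to one third of its isoscalar vacuum part.
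\end{abstract}

\section{Introduction}

The outer part of the nuclear force is governed by pions. The exchange of one pion gives the Yukawa potential \cite{yukawa}, and the exchange of two gives much of the attraction at intermediate distances. Chiral effective field theory orders these contributions in powers $Q^\nu$ of a small momentum or of the pion mass \cite{weinberg}. One pion exchange is the leading order (LO, $\nu=0$). Pion loops enter at next-to-leading order (NLO, $\nu=2$) and at next-to-next-to-leading order (N$^2$LO, $\nu=3$) \cite{ORK,KBW,EGM}.

Magnetic fields with $eB\sim m_\pi^2$ are discussed for heavy ion collisions and for the interior of magnetars \cite{review}, and they have been applied to two-nucleon systems in lattice QCD \cite{NPLQCD}. Braghin, Loewe and Villavicencio \cite{BLV} calculated the corrections of order $(eB)^2$ to the Yukawa potential that come from the pion propagator and from a one loop form factor. They used a constituent quark model with an effective gluon mass and found effects of $2$--$5\%$ near $2$\,fm. Further quark model studies of the vertex are found in \cite{vertex}. Miura, Hongo, Taya and Hatsuda \cite{MHTH} obtained the LO chiral potential to all orders in $eB/m_\pi^2$ and applied it to the deuteron; they also quote an earlier operator formulation. Their potential contains no loops, so that its $nn$ and $pp$ components are those of the vacuum.

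Chiral loops have been evaluated to all orders in $eB/m_\pi^2$ for single hadron properties, such as nucleon energies and pion masses \cite{tiburzi,masses}. For two nucleons, the terms of first order in the field follow from the exchange currents, which are known at the order corresponding to $\nu=2$ \cite{PMR,pastore,kolling}.

Here we derive the whole potential at nonzero separation for $\nu\le3$, with no expansion in $eB/m_\pi^2$. The result is
\begin{equation}\label{total}
V=V_{1\pi}+V^{(2)}_{2\pi}+V^{(3)}_{2\pi}+O(Q^4),
\end{equation}
with the three terms given in Eqs.~(\ref{V1}), (\ref{V2}) and (\ref{V3}). It adds two chiral orders to Ref.~\cite{MHTH}. With respect to Ref.~\cite{BLV}, it removes the weak field restriction and the dependence on a quark model, and it includes the two pion exchange, which is of the same order as the vertex correction. We are not aware of an earlier calculation of the loop terms beyond first order in the field.

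Section~\ref{sec:ingr} contains the framework, the pion propagator and the pion-nucleon couplings. The potential is derived in Section~\ref{sec:pot}. Section~\ref{sec:weak} presents the weak field limit and some estimates, and it is followed by a Summary. The effective Hamiltonian on which the calculation rests is derived in the Appendix.

\section{The chiral potential and its ingredients}\label{sec:ingr}

Let $\B=eB>0$, with the field along $\hz$. We write $m$ for the pion mass, $F\simeq92$\,MeV for its decay constant and $g$ for the axial coupling. The nucleons sit at $\bm x_1$ and $\bm x_2$, and $\bm r=\bm x_1-\bm x_2\ne0$. The quark mass difference and dynamical photons are neglected.

We count $\B\sim m^2\sim Q^2\ll\Lambda_\chi^2$, where $\Lambda_\chi$ is the breakdown scale. A graph with $L$ loops has order $\nu=2L+\sum_i(d_i+n_i/2-2)$, where vertex $i$ has $n_i$ nucleon legs and $d_i$ powers of $Q$. As usual for nuclear forces and currents, the nucleon mass is counted as $Q/m_N\sim Q^2/\Lambda_\chi^2$, and magnetic moments are $1/m_N$ terms \cite{weinberg,kolling}. Kinetic and Zeeman energies belong to the one-body Hamiltonian. The Appendix shows that $1/m_N$ terms do not change $V$ for $\nu\le3$, so the nucleons can be taken as static. All graphs with a four-nucleon vertex are then supported at $\bm r=0$.

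Define $\epsilon_{ij}=\epsilon_{ij3}$, for both space and isospin indices. The pion charge matrix is $t_{ac}=-i\epsilon_{ac}$, and $\bm D=\nabla-ie\bm A\,t$. In the sigma parametrization, the required terms of the standard chiral Lagrangian \cite{lagr,kolling} are
\begin{align}
\mathcal L_\pi&=\tfrac12(D_\mu\vec\pi)^2-\tfrac12m^2\vec\pi^{\,2}
+\frac{(\vec\pi\cdot\partial_\mu\vec\pi)^2}{2F^2}-\frac{m^2(\vec\pi^{\,2})^2}{8F^2},\label{Lpi}\\
-L_N&=\frac{g}{2F}\sigma_i\Big[\vec\tau\cdot D_i\vec\pi+\frac{(\vec\tau\cdot\vec\pi)(\vec\pi\cdot\partial_i\vec\pi)}{2F^2}\Big]
+\frac{\vec\tau\cdot(\vec\pi\times\dot{\vec\pi})}{4F^2}\nonumber\\
&\quad+\frac1{F^2}\Big[2c_1m^2\vec\pi^{\,2}+c_3(D_i\vec\pi)^2-(c_2+c_3)\dot{\vec\pi}^{\,2}
+\frac{c_4}{2}\epsilon_{ijk}\sigma_i\,\vec\tau\cdot(D_j\vec\pi\times D_k\vec\pi)\Big]\nonumber\\
&\quad+\frac{g\B}{2F}\big[\lambda_1\partial_z\pi_3+\lambda_2\,\vec\tau\cdot D_z\vec\pi
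+\lambda_3\,\epsilon_{kl}\epsilon_{cd}\sigma_l\tau_dD_k\pi_c\big],\label{LN}
\end{align}
where $L_N$ is evaluated at the position of each nucleon. The $\lambda_i$ are, up to normalization, the three $\gamma\pi NN$ constants $d_8',d_9',d_{21}'$ of Ref.~\cite{pastore}, which also enter pion photoproduction. The other $d=3$ vertices either involve a time derivative or renormalize $g$. The mesonic $d=4$ terms enter through the pion masses given below. By parity, a one pion vertex with even $d$ contains a time derivative, and such vertices do not contribute to static exchange. The anomalous $\gamma3\pi$ vertex first contributes at $\nu=4$.

Expand $\vec\pi$ in real eigenfunctions of $\Omega^2=m^2-\bm D^2$, with amplitudes $\phi_\alpha$, momenta $\Pi_\alpha$ and frequencies $\omega_\alpha$. The terms of the first two lines of (\ref{LN}) with at most two pions give the interaction
\begin{equation}\label{HI}
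H_I=J_\alpha\phi_\alpha+U_{\alpha\beta}\phi_\alpha\Pi_\beta+\tfrac12W_{\alpha\beta}\phi_\alpha\phi_\beta+\tfrac12W'_{\alpha\beta}\Pi_\alpha\Pi_\beta .
\end{equation}
Each coefficient is a sum of Hermitian spin-isospin matrices of the two nucleons, $J_\alpha=J_{1\alpha}+J_{2\alpha}$ and so on. In the mode indices $U$ is antisymmetric and $W,W'$ are symmetric. The Appendix shows that the elimination of the pions gives the Yukawa term $-\sum_\beta J_{1\beta}J_{2\beta}/\omega_\beta^2$, a correction to its vertices,
\begin{equation}\label{dJ}
\delta J_{n\beta}=-\sum_\alpha\left(\frac{[J_{n\alpha},[J_{n\alpha},J_{n\beta}]]}{4\omega_\alpha^3}
+\frac{\{W_{n\alpha\beta},J_{n\alpha}\}}{2\omega_\alpha^2}\right),
\end{equation}
and the two pion exchange terms
\begin{align}
V^{(2)}_{2\pi}&=\frac1{2\pi}\fp d\omega\sum_{\alpha\beta}\frac{A_{1\alpha\beta}A_{2\alpha\beta}}{(\omega^2+\omega_\alpha^2)(\omega^2+\omega_\beta^2)},
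\qquad A_{n\alpha\beta}=2\omega U_{n\alpha\beta}-\frac i\omega[J_{n\alpha},J_{n\beta}],\label{master2}\\
V^{(3)}_{2\pi}&=\sum_{\alpha\beta}\frac{W_{1\alpha\beta}\{J_{2\alpha},J_{2\beta}\}}{4\omega_\alpha^2\omega_\beta^2}+(1\leftrightarrow2).\label{master3}
\end{align}
The finite part is defined by $\fp d\omega\,f(\omega)/\omega^2=\int_0^\infty d\omega\,[f(\omega)-f(0)]/\omega^2$. The only other one loop graphs with $\nu\le3$ are the tadpoles of the three and four pion vertices.

\subsection{The pion propagator}

Let $P_q$ project on pion charge $q=0,\pm$, so that $P_\pm=(t^2\pm t)/2$. The heat kernel of $-\bm D^2$ for charge $q=\pm$ is $e^{iq\Phi}\mathcal H(s,\bm r)$ \cite{schwinger}. Here $\Phi=e\int_{\bm x_2}^{\bm x_1}\bm A\cdot d\bm l$ is taken along the straight line, and
\begin{equation}\label{heat}
\mathcal H(s,\bm r)=\frac1{(4\pi s)^{3/2}}\frac{\B s}{\sinh\B s}\exp\Big(-\frac{z^2}{4s}-\frac{\B r_\perp^2}4\coth\B s\Big).
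\end{equation}
With $\mu^2=m^2+\omega^2$, the kernel of $(\omega^2+\Omega^2)^{-1}$ is therefore $\sum_qP_qe^{iq\Phi}Y_q$, where
\begin{equation}\label{Y}
Y_0=\frac{e^{-\mu r}}{4\pi r},\qquad Y_\pm=Y=\int_0^\infty ds\,e^{-\mu^2s}\,\mathcal H(s,\bm r).
\end{equation}

Put $\bm a=\frac12\B\,\hz\times\bm r$. When they are moved through the phase, the covariant derivatives at $\bm x_1$ and $\bm x_2$ become $\nabla-iq\bm a$ and $-\nabla-iq\bm a$. We collect the differentiated propagators in a $4\times4$ matrix, in which the index $0$ means no derivative:
\begin{equation}\label{Ymat}
Y^\pm_{00}=Y,\qquad Y^\pm_{i0}=(\partial_i\mp ia_i)Y,\qquad Y^\pm_{0j}=-(\partial_j\pm ia_j)Y,\qquad
Y^\pm_{ij}=-(M_{ij}\pm i\epsilon_{ijk}N_k),
\end{equation}
\begin{equation}\label{MN}
M_{ij}=\partial_i\partial_jY+a_ia_jY,\qquad \bm N=\tfrac12\B\,Y\hz+\nabla Y\times\bm a .
\end{equation}
The neutral matrix $Y^0$ is the case $\B=0$, and we write $M^0_{ij}=\partial_i\partial_jY_0$. The Schwinger phase will appear only through the isospin operators
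\begin{equation}
T_0=\tau_1^3\tau_2^3,\qquad T_\pm=2\tau_1^\pm\tau_2^\mp e^{\pm i\Phi},\qquad \tau^\pm=\tfrac12(\tau^1\pm i\tau^2),
\end{equation}
which make the potential gauge covariant. In the vacuum $T_0+T_++T_-=\vec\tau_1\cdot\vec\tau_2$.

\subsection{The pion-nucleon coupling}

A loop on a static nucleon begins and ends at the same point. The kernel of any function of $\Omega$ is a phase times an even function of $\bm r$, so loops with a single derivative vanish. With two derivatives, Eq.~(\ref{Ymat}) gives
\begin{equation}\label{Lam}
\big[D_i\Omega^{-n}D_j^\dagger\big]_{ac}(\bm x,\bm x)=\delta_{ij}\big(P_0L_n^0+t^2L_n^i\big)_{ac}-\tfrac12\B I_n\,\epsilon_{ij}\epsilon_{ac}.
\end{equation}
Here $L_n^z=L_n^\parallel$, $L_n^x=L_n^y=L_n^\perp$, and $L^0_n$ is their common value at $\B=0$. Explicitly,
\begin{equation}
\{I_n,L_n^\parallel,L_n^\perp\}=\frac1{\Gamma(n/2)}\int_0^\infty ds\,s^{n/2-1}e^{-m^2s}\,\mathcal H(s,0)\,\Big\{1,\frac1{2s},\frac\B2\coth\B s\Big\}.
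\end{equation}
We use dimensional regularization, and a bar denotes subtraction of the value at $\B=0$. The subtracted integrals converge. Expanding $1/\sinh\B s=2\sum_{k\ge0}e^{-(2k+1)\B s}$ gives Hurwitz zeta functions. With $\xi=m^2/2\B$, their continuation in $n$ yields
\begin{align}
\Delta\equiv\tfrac12\bar I_1=\tfrac12\bar L_3^\parallel&=\frac{\B}{8\pi^2}\Big[\ln\frac{\Gamma(\xi+\frac12)}{\sqrt{2\pi}}+\xi-\xi\ln\xi\Big],&
\bar I_3&=\frac{\ln\xi-\psi(\xi+\frac12)}{4\pi^2},\nonumber\\
n_\parallel\equiv\bar L_2^\parallel&=-\frac{(2\B)^{3/2}}{8\pi}\zeta(-\tfrac12,\xi+\tfrac12)-\frac{m^3}{12\pi},&
I_2&=\frac{\sqrt{2\B}}{8\pi}\zeta(\tfrac12,\xi+\tfrac12).\label{loops}
\end{align}
The transverse functions follow from $-\bm D^2=\Omega^2-m^2$, which implies $L_n^\parallel+2L_n^\perp=I_{n-2}-m^2I_n$:
\begin{equation}
\bar L_3^\perp=-\tfrac12m^2\bar I_3,\qquad n_\perp\equiv\bar L_2^\perp=-\tfrac12\Big[n_\parallel+m^2\Big(I_2+\frac m{4\pi}\Big)\Big].
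\end{equation}

\subsubsection{Tadpoles}

Write $\langle\pi_a\pi_c\rangle=\delta_{ac}\Delta_a$. The field dependent part of $\Delta_a$ is $\Delta$ for $a=1,2$ and zero for $a=3$. Contracting two fields in the quartic terms of (\ref{Lpi}) gives
\[
\delta\mathcal L_\pi=\frac1{2F^2}\sum_a\Delta_a(D_\mu\pi)_a^2-\frac{m^2\vec\pi^{\,2}}{4F^2}\sum_a\Delta_a .
\]
The field $\pi_a$ is thus rescaled by $1-\Delta_a/2F^2$. The three pion vertex multiplies its coupling by $1+\Delta_a/2F^2$, and the two factors cancel. What remains are the known masses \cite{masses}
\begin{equation}\label{masses}
m_0^2=m^2\Big(1+\frac\Delta{F^2}\Big),\qquad m_\pm^2=m^2+\frac{(\bar l_6-\bar l_5)\B^2}{48\pi^2F^2}.
\end{equation}
The last term is the polarizability from the mesonic $d=4$ Lagrangian. The Landau energy is not part of $m_\pm$, since it is contained in $Y$.

\subsubsection{Vertex: part even in the field}

We apply (\ref{dJ}) to the operator $O=\sigma_k\tau_c$ that multiplies $(g/2F)D_k\pi_c$, starting with the diagonal part of (\ref{Lam}). Denote its entries by $L_n^{ia}$. The double commutator of $\sigma_i\tau_a$ with $O$ equals $4O$ if exactly one of $i\ne k$, $a\ne c$ holds, and it vanishes otherwise. For the second term of (\ref{dJ}) we use the first of the identities
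\begin{equation}\label{pauli}
\{\sigma_i\tau_a,\sigma_j\tau_c\}=2(\delta_{ij}\delta_{ac}-\epsilon_{ijl}\epsilon_{acd}\sigma_l\tau_d),\qquad
[\sigma_i\tau_a,\sigma_j\tau_c]=2i(\epsilon_{ijl}\sigma_l\delta_{ac}+\delta_{ij}\epsilon_{acd}\tau_d).
\end{equation}
The result is
\begin{equation}\label{even}
\delta O=\frac{O}{F^2}\Big[-\frac{g^2}4\Big(\sum_{i\ne k}L_3^{ic}+\sum_{a\ne c}L_3^{ka}\Big)-2c_3L_2^{kc}+c_4\sum_{i\ne k,\,a\ne c}L_2^{ia}\Big].
\end{equation}
At $\B=0$ the nonanalytic part of the bracket is $-g^2m^2\ln m^2/8\pi^2+(2c_4-c_3)m^3/6\pi$. These are the known $g^2$ and $c_i$ terms in the chiral expansion of the axial coupling \cite{gA}. The vacuum part is absorbed in the physical value of $g$.

\subsubsection{Vertex: part odd in the field}

Let $\tilde O=\epsilon_{kl}\epsilon_{cd}\sigma_l\tau_d$. From $\epsilon_{ij}\sigma_i\sigma_j=2i\sigma_3$ and $\epsilon_{ij}\sigma_i\sigma_k\sigma_j=-2i\delta_{k3}$ one finds
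\[
\epsilon_{ij}\epsilon_{aa'}[\sigma_i\tau_a,[\sigma_j\tau_{a'},O]]=-4\{\sigma_3\tau_3,O\}+8\delta_{k3}\delta_{c3}=8\tilde O .
\]
With this identity and (\ref{pauli}), the last term of (\ref{Lam}) contributes
\begin{equation}\label{odd}
\delta O=\frac{\B}{F^2}\Big[\Big(\frac{g^2}4I_3+\frac{2c_3-c_4}2I_2\Big)\tilde O+2c_4I_2\,\delta_{k3}\delta_{c3}\Big].
\end{equation}
The only divergence is the one in $I_3$ at $\B=0$. It multiplies the same operator as $\lambda_3$, and we absorb $I_3|_{\B=0}$ in that constant.

The corrected coupling is $(g/2F)[\bm\Gamma^0\cdot\nabla\pi_3+(\sqrt2\,\tau^+\bm\Gamma^+\cdot\bm D\varphi+\text{h.c.})]$, with $\varphi=(\pi_1-i\pi_2)/\sqrt2$ and
\begin{align}
\bm\Gamma^0&=\tau^3\big[(1+\alpha_\perp)\bs_\perp+(1+\alpha_\parallel)\sigma_z\hz+\B\lambda_2\hz\big]+\kappa\,\hz,\nonumber\\
\bm\Gamma^\pm&=(1+\beta_\perp)\bs_\perp+(1+\beta_\parallel)\sigma_z\hz+\B\lambda_2\hz\pm i\gamma\,\hz\times\bs .\label{Gamma}
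\end{align}
Equations (\ref{even}) and (\ref{odd}) give the coefficients:
\begin{align}
F^2\alpha_\parallel&=-g^2\Delta+4c_4n_\perp,&
F^2\beta_\parallel&=\tfrac14g^2(m^2\bar I_3-2\Delta)-2c_3n_\parallel+2c_4n_\perp,\nonumber\\
F^2\alpha_\perp&=\tfrac14g^2m^2\bar I_3+2c_4(n_\parallel+n_\perp),&
F^2\beta_\perp&=\tfrac14g^2(m^2\bar I_3-2\Delta)-2c_3n_\perp+c_4(n_\parallel+n_\perp),\nonumber\\
\kappa&=\B\Big(\lambda_1+\frac{2c_4I_2}{F^2}\Big),&
\gamma&=\B\Big(\lambda_3+\frac{g^2\bar I_3+2(2c_3-c_4)I_2}{4F^2}\Big).\label{coeff}
\end{align}
Both $\Delta$ and $\bar I_3$ are negative, because $\B s<\sinh\B s$. At NLO, therefore, $\alpha_\parallel>0>\alpha_\perp$ for every field strength.

\section{The magnetic field corrections to the potential}\label{sec:pot}

\subsection{Contribution of one pion exchange}

Joining two vertices (\ref{Gamma}) by the propagator (\ref{Ymat}) gives
\begin{equation}\label{V1}
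\boxed{\;V_{1\pi}=\frac{g^2}{4F^2}\Big[\Gamma^0_{1i}\Gamma^0_{2j}\,M^0_{ij}\Big|_{\mu=m_0}
+\sum_\pm T_\pm\,\Gamma^\pm_{1i}\Gamma^\mp_{2j}\,(M_{ij}\pm i\epsilon_{ijk}N_k)\Big|_{\mu=m_\pm}\Big].\;}
\end{equation}
Products of two corrections are of order $Q^4$ and may be dropped. With uncorrected vertices and masses, Eq.~(\ref{V1}) is the LO interaction Hamiltonian of Ref.~\cite{MHTH}.

\subsection{Contribution of two pion exchange}

Introduce the isospin matrices $(E_n)_{ac}=\epsilon_{acd}\tau_n^d$ and, in the index space of (\ref{Ymat}), the matrices
\[
(S_n)_{ij}=\epsilon_{ijk}\sigma_{nk},\quad \eta=\mathrm{diag}(\omega^2,g^2,g^2,g^2),\quad
\chi=\mathrm{diag}(2c_1m^2,c_3,c_3,c_3),\quad \theta=\mathrm{diag}(0,1,1,1).
\]
The row and the column $0$ of $S_n$ vanish. By (\ref{LN}) and (\ref{pauli}), the two pion vertices in (\ref{master2}) and (\ref{master3}) are
\begin{equation}\label{vert}
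A_n=\frac{\eta\otimes E_n+g^2S_n\otimes1}{2F^2\omega},\qquad
W_n=\frac{2\chi\otimes1+c_4S_n\otimes E_n}{F^2},\qquad
\{J_n,J_n\}=\frac{g^2}{2F^2}(\theta\otimes1-S_n\otimes E_n).
\end{equation}
The mode sums produce two propagators, with charges $q$ and $q'$. Each term is then the product of an isospin factor and a space-spin factor.

\subsubsection{Isospin factors}

For isospin matrices $Z$ at nucleon 1 and $Z'$ at nucleon 2, the factor is $(Z,Z')=Z_{aa'}Z'_{cc'}(P_q)_{ac}(P_{q'})_{a'c'}e^{i(q+q')\Phi}$. Using $P_q^T=P_{-q}$ one obtains
\begin{equation}\label{iso}
(1,1)=\delta_{q,-q'},\qquad (E_1,1)=-iq\,\tau_1^3\,\delta_{q,-q'},\qquad (1,E_2)=iq\,\tau_2^3\,\delta_{q,-q'}.
\end{equation}
The factor $(E_1,E_2)$ is $T_0$ for charges $(\pm,\mp)$, it is $T_\pm$ for $(\pm,0)$ and $(0,\pm)$, and it vanishes for $q=q'$.

\subsubsection{Space-spin factors}

These are $\langle X,X'\rangle_{qq'}=X_{\rho\rho'}X'_{\lambda\lambda'}Y^q_{\rho\lambda}Y^{q'}_{\rho'\lambda'}$. Interchanging $q$ and $q'$ amounts to transposing $X$ and $X'$. Define $(C\wedge C')_{kn}=\epsilon_{ijk}\epsilon_{ll'n}C_{il}C'_{jl'}$ and
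\begin{equation}\label{defs}
\bm u=Y\,\nabla Y\times\bm a,\qquad \bm w=(\tr M)\bm N-M\bm N,\qquad \Xi=M\wedge M+2\bm N\bm N^T,\qquad \cL=\tfrac12\nabla^2-\mu^2 .
\end{equation}
For diagonal matrices $X=\mathrm{diag}(X_0,X_s,X_s,X_s)$ and $X'$ of the same form,
\begin{align}
\langle X,X'\rangle_{+-}&=(X_0+X_s\cL)(X_0'+X_s'\cL)\,Y^2,\nonumber\\
\langle X,X'\rangle_{\pm0}&=X_0X'_0\,YY_0+(X_0X_s'+X_sX_0')\nabla Y\cdot\nabla Y_0+X_sX_s'\tr(MM^0),\nonumber\\
\langle X,S_2\rangle_{+-}&=-2i\,\bs_2\cdot(X_0\bm u+X_s\bm w),\qquad
\langle S_1,X\rangle_{+-}=2i\,\bs_1\cdot(X_0\bm u+X_s\bm w),\nonumber\\
\langle S_1,S_2\rangle_{+-}&=\bs_1\cdot\Xi\,\bs_2,\qquad
\langle S_1,S_2\rangle_{\pm0}=\bs_1\cdot(M\wedge M^0)\bs_2\pm i(\bs_1\times\bs_2)\cdot M^0\bm N .\label{space}
\end{align}
The factors $\langle\cdot,\cdot\rangle_{00}$ are the values of $\langle\cdot,\cdot\rangle_{+-}$ at $\B=0$.

The last three lines follow by inserting (\ref{Ymat}) and contracting the $\epsilon$ symbols. For the first line, note that any solution of $\bm D^2f=\mu^2f$ satisfies $|\bm Df|^2=\cL|f|^2$. At $\bm r\neq0$ this applies to the propagator and to its covariant derivatives at the other end point. Hence $\sum_i|Y^+_{i0}|^2=\sum_j|Y^+_{0j}|^2=\cL Y^2$ and $\sum_{ij}|Y^+_{ij}|^2=\tr M^2+2\bm N^2=\cL^2Y^2$.

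\subsubsection{Resulting potential}

Inserting (\ref{vert})--(\ref{space}) in (\ref{master2}) and (\ref{master3}), and summing over the charges, we obtain
\begin{equation}\label{V2}
\boxed{\begin{aligned}
V^{(2)}_{2\pi}=\frac1{4\pi F^4}\fp\frac{d\omega}{\omega^2}\Big\{&T_0\,(\omega^2+g^2\cL)^2Y^2
+g^4\,\bs_1\cdot\big(\Xi+\tfrac12M^0\wedge M^0\big)\bs_2\\
&+(T_++T_-)\big[\omega^4YY_0+2g^2\omega^2\,\nabla Y\cdot\nabla Y_0+g^4\tr(MM^0)\big]\\
&-2g^2(\tau_1^3\bs_2+\tau_2^3\bs_1)\cdot(\omega^2\bm u+g^2\bm w)\Big\},
\end{aligned}}
\end{equation}
where $\mu^2=m^2+\omega^2$, and
\begin{equation}\label{V3}
\boxed{\begin{aligned}
V^{(3)}_{2\pi}=\frac{g^2}{2F^4}\Big\{&(2c_1m^2+c_3\cL)\,\cL\,(Y_0^2+2Y^2)-c_4T_0\,\bs_1\cdot\Xi\,\bs_2\\
&-c_4\sum_\pm T_\pm\big[\bs_1\cdot(M\wedge M^0)\bs_2\pm i(\bs_1\times\bs_2)\cdot M^0\bm N\big]\\
&-(\tau_1^3\bs_1+\tau_2^3\bs_2)\cdot\big[4c_1m^2\bm u+(2c_3-c_4)\bm w\big]\Big\},
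\end{aligned}}
\end{equation}
where $\mu=m$. This completes the derivation of (\ref{total}).

The constants in these expressions are those of the vacuum potential. The last line of each is odd in the field and has no vacuum counterpart. For like nucleons ($T_0=1$, $T_\pm=0$) it is proportional to $\bs_1+\bs_2$, with opposite signs for $pp$ and $nn$.

\subsection{Vacuum limit and a sum rule}

Let $x=mr$ and $y=\mu r$. The frequency integrals reduce to $\mathcal E_k=r\int_0^\infty d\omega\,y^ke^{-2y}$, because $\fp d\omega\,f(\mu)/\omega^2=\int_0^\infty d\omega\,f'(\mu)/\mu$. The substitution $\omega=m\sinh v$ gives
\begin{gather}
\mathcal E_{-3}=\frac{2(K_1-\mathrm{Ki})}x,\qquad \mathcal E_{-2}=\frac{\mathrm{Ki}}x,\qquad \mathcal E_{-1}=K_0,\qquad \mathcal E_0=xK_1,\qquad
\mathcal E_1=x^2K_0+\tfrac12xK_1,\nonumber\\
\mathcal E_2=\tfrac12x^2K_0+(x^3+\tfrac12x)K_1,\qquad
\mathcal E_3=(x^4+\tfrac34x^2)K_0+(x^3+\tfrac34x)K_1 .\label{Ek}
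\end{gather}
All Bessel functions have argument $2x$, and $\mathrm{Ki}=\int_{2x}^\infty K_0(v)\,dv$.

At $\B=0$ one has $\cL Y_0^2=(1+y)^2Y_0^2/r^2$ and $\cL^2Y_0^2=(6+12y+10y^2+4y^3+y^4)Y_0^2/r^4$. The central parts of (\ref{V2}) and (\ref{V3}) then become
\begin{align*}
&\frac{m\,\vec\tau_1\cdot\vec\tau_2}{128\pi^3F^4r^4}\Big\{\big[1+2g^2(5+2x^2)-g^4(23+12x^2)\big]K_1+x\big[1+10g^2-g^4(23+4x^2)\big]K_0\Big\},\\
&\frac{3g^2e^{-2x}}{32\pi^2F^4r^6}\Big\{2c_1x^2(1+x)^2+c_3(6+12x+10x^2+4x^3+x^4)\Big\},
\end{align*}
in agreement with Ref.~\cite{KBW}.

A check at arbitrary field comes from the $c_1$ vertex, which acts as a local shift of $m^2$ by $4c_1m^2\delta^3(\bm x-\bm x_1)/F^2$. By (\ref{Lam}), the self-energy $-\sum_\alpha J_{2\alpha}^2/2\omega_\alpha^2$ of nucleon 2 contains $-g^2\B I_2\,\sigma_{2z}\tau_2^3/4F^2$. Since $\partial I_2/\partial m^2=-\int d^3r\,Y^2$, the volume integral of the corresponding term of the potential must be $c_1m^2g^2F^{-4}\B\,\sigma_{2z}\tau^3_2\int d^3r\,Y^2$. Equation (\ref{V3}) gives this value, because $\int d^3r\,\bm u=-\frac12\B\hz\int d^3r\,Y^2$.

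\subsection{Large distances}

For $v>0$ one has $v/\sinh v\le(1+2v)e^{-v}$ and $1\le v\coth v\le1+v$. Equations (\ref{heat}) and (\ref{Y}) then imply
\begin{equation}
0<Y\le\Big(1+\frac{\B r}{\mu_B}\Big)\frac{e^{-\mu_Br}}{4\pi r},\qquad \mu_B=\sqrt{\mu^2+\B}.
\end{equation}
Derivatives with respect to $\bm r$ or $\mu^2$ multiply the integrand of (\ref{Y}) by a factor bounded by a polynomial in $r$, $s$ and $1/s$. They obey bounds with the same exponential. The frequency integral in (\ref{V2}) therefore converges for all $r>0$. Moreover, each term of (\ref{V2}) and (\ref{V3}) that contains $Y$ is bounded at large $r$ by a power of $r$ times $e^{-(m+\sqrt{m^2+\B})r}$.

The remaining terms describe the exchange of two neutral pions. They have weight $\frac12$ out of $\frac32$ in the isoscalar part of (\ref{V2}) at $\B=0$, and weight $1$ out of $3$ in that of (\ref{V3}). Hence, for fixed $\B>0$ and uniformly in the direction of $\bm r$,
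\begin{equation}\label{third}
V^{(2)}_{2\pi}+V^{(3)}_{2\pi}=\tfrac13\big[V^{(2)}_{2\pi}+V^{(3)}_{2\pi}\big]^{\rm isoscalar}_{\B=0}
+O\big(r^ke^{-(m+\sqrt{m^2+\B})\,r}\big)
\end{equation}
for some $k$. The first term decays as $e^{-2mr}$ times a power of $r$.

\section{Weak field limit and estimates}\label{sec:weak}

The expansion of (\ref{Y}) at fixed $\bm r$ is, as in Ref.~\cite{MHTH},
\begin{equation}\label{Yweak}
Y=Y_0-\frac{\B^2e^{-y}}{96\pi\mu^3}\,(1+y+\mu^2r_\perp^2)+O(\B^4).
\end{equation}

\subsection{First order in the field}

Split $\hz=\bm z_L+\bm z_T$ into its parts along and across $\bm r$. To first order in $\B$,
\[
\bm N=\tfrac12\B Y_0(\bm z_L-y\bm z_T),\quad \bm u=-\tfrac12\B Y_0^2(1+y)\bm z_T,\quad
\bm w=-\frac{\B Y_0^2}{2r^2}\big[2(1+y)\bm z_L+y(1+y+y^2)\bm z_T\big].
\]
Apart from the phase in $T_\pm$, the linear terms of the two pion exchange are
\begin{align}
V^{(2)}_{\rm lin}&=\frac{g^2\B}{64\pi^3F^4r^3}(\tau_1^3\bs_2+\tau_2^3\bs_1)\cdot
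\Big\{\big[x^2K_0+\tfrac32xK_1+g^2(K_0-\tfrac12xK_1-2x^3K_1)\big]\bm z_T\nonumber\\
&\hspace{55mm}-2g^2(K_0+2xK_1)\bm z_L\Big\},\label{lin2}\\
V^{(3)}_{\rm lin}&=\frac{g^2\B e^{-2x}}{64\pi^2F^4r^4}\Big\{(\tau_1^3\bs_1+\tau_2^3\bs_2)\cdot
\Big[4c_1x^2(1+x)\bm z_T+(2c_3-c_4)\big(2(1+x)\bm z_L+x(1+x+x^2)\bm z_T\big)\Big]\nonumber\\
&\hspace{25mm}-ic_4(T_+-T_-)(\bs_1\times\bs_2)\cdot\big[(2+2x+x^2)\bm z_L+x(1+x)\bm z_T\big]\Big\}.\label{lin3}
\end{align}
Equation (\ref{lin2}) is not new. It is the coordinate space form of the coupling of $\bm B$ to the translation invariant two pion magnetic moment of Ref.~\cite{pastore}, and so it checks the odd terms of (\ref{V2}). Equation (\ref{lin3}) gives the same operator one chiral order higher. Related currents with explicit $\Delta(1232)$ states were considered in \cite{PSG}.

\subsection{Second order: two neutrons in the spin singlet}

In this channel $T_0=1$, $T_\pm=0$, $\bs_1+\bs_2=0$ and $\sigma_{1i}\sigma_{2j}\to-\delta_{ij}$, so all odd terms drop out. Let $\delta$ denote the term of order $\B^2$ averaged over the direction of $\bm r$, as appropriate for the $^1S_0$ wave. This average commutes with $\cL$. The field equation $\nabla^2Y=(\mu^2+\bm a^2)Y$ gives
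\[
\tr\Xi=(\mu^2+2\bm a^2)^2Y^2+4\bm N^2-\cL^2Y^2 .
\]
With $\mathcal K=\B^2e^{-2y}/(576\pi^2r^2)$, Eq.~(\ref{Yweak}) leads to
\begin{align*}
\mu^4\,\delta Y^2&=-\mathcal K(3y+3y^2+2y^3),& \mu^2\,\delta(\cL Y^2)&=\mathcal K(y+5y^2-2y^3),\\
\delta(\cL^2Y^2)&=-\mathcal K(11y-13y^2+2y^3),& \delta\tr\Xi&=\mathcal K(12+8y+32y^2).
\end{align*}
To the same order, $\Delta=\frac14m^2\bar I_3=-\B^2/(96\pi^2m^2)$ and $n_\perp=-n_\parallel=\B^2/(96\pi m)$. Using (\ref{Ek}), the three terms of (\ref{total}) give
\begin{align}
\delta V_{1\pi}&=\frac{g^2\B^2e^{-x}}{1536\pi^3F^4r}\Big[1-\frac x2+\frac23g^2-\frac{8\pi}3c_4m\Big],\label{s1}\\
\delta V^{(2)}_{2\pi}&=\frac{\B^2}{2304\pi^3F^4r}\Big\{2xK_1-3K_0-3x\,\mathrm{Ki}+2g^2\big[(1-2x^2)K_0+4xK_1\big]\nonumber\\
&\hspace{28mm}+g^4\big[(5+34x^2)K_0+2x(9+2x^2)K_1\big]\Big\},\label{s2}\\
\delta V^{(3)}_{2\pi}&=\frac{g^2\B^2e^{-2x}}{576\pi^2F^4r^2}\Big[2c_1x(1+5x-2x^2)-c_3x(11-13x+2x^2)+2c_4(3+2x+8x^2)\Big].\label{s3}
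\end{align}
None of the constants $\lambda_i$ appears here.

\subsection{Size of the corrections}

The following values are direct substitutions in the closed forms above. We take $m=138$\,MeV, $F=92.4$\,MeV, $g=1.29$ and $(c_1,c_3,c_4)=(-0.81,-3.4,3.4)$\,GeV$^{-1}$ \cite{EGM05}, at $x=1.5$, that is, $r\simeq2.1$\,fm.

For the $nn$ singlet, Eqs.~(\ref{s1}), (\ref{s2}) and (\ref{s3}) give $-0.009$, $+0.08$ and $+0.08$\,MeV, each multiplied by $(\B/m^2)^2$. The vacuum Yukawa potential is $-1.5$\,MeV at this distance. The corrections to the vertex and to the propagator make neutral pion exchange slightly more attractive, which is the sign found in Ref.~\cite{BLV}. The two pion exchange is more than ten times larger and reverses the sign of the total.

For two neutrons with $S_z=\pm1$, Eqs.~(\ref{lin2}) and (\ref{lin3}) add up to $\pm0.43\,(\B/m^2)$\,MeV for $\bm r\parallel\bm B$ and $\pm0.54\,(\B/m^2)$\,MeV for $\bm r\perp\bm B$. The vacuum Yukawa potential in these configurations is $4.9$ and $-1.7$\,MeV. At $eB=0.01$\,GeV$^2$, the field used in Ref.~\cite{BLV}, the ratios are about $5\%$ and $17\%$ in magnitude. The linear term of (\ref{V1}) must be added to these values, and it depends on $\lambda_1$ and $\lambda_2$.

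The N$^2$LO terms are as large as the NLO ones or larger. The same happens in the vacuum, because the $\Delta(1232)$ enhances $c_3$ and $c_4$. The numbers should therefore be read as estimates with a sizable truncation error.

\section{Summary}

The finite range two-nucleon potential in a constant magnetic field was derived through N$^2$LO, to all orders in $eB/m_\pi^2$. It is the sum of Eqs.~(\ref{V1}), (\ref{V2}) and (\ref{V3}). For like nucleons these expressions give the leading field dependence of the pion exchange force. In the spin triplet it begins at first order in $eB$. In the singlet it begins at second order, and near $2$\,fm it is dominated by two pion exchange. At large distances the two pion exchange tends to one third of its isoscalar vacuum part.

The expansion requires $eB\ll\Lambda_\chi^2$ and $r\gg1/\Lambda_\chi$. Insertions of the nucleon magnetic moments in the loops belong to the next order, although the large isovector moment may enhance them. Photon exchange, including $\pi^0$--$\gamma$ mixing, is not part of the potential considered here. Binding energies and phase shifts also need the field dependent contact interactions, which we have not determined.

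\section*{Appendix: Effective Hamiltonian for static nucleons}

We use the Hermitian effective Hamiltonian of Okubo \cite{okubo}, as in the vacuum calculation \cite{EGM}. Let $\mathsf P$ project on the pion vacuum, and let $R=(1-\mathsf P)/H_0$, where $H_0$ is the pion Hamiltonian in the field. For normal ordered $H_I$,
\[
H_{\rm eff}=\mathsf P\big(-H_IRH_I+H_IRH_IRH_I-H_IRH_IRH_IRH_I\big)\mathsf P
+\tfrac12\{\mathsf PH_IR^2H_I\mathsf P,\ \mathsf PH_IRH_I\mathsf P\}+\dots
\]
The one loop terms are of order $F^{-4}$. With at most one $c_i$ they are of type $J^4$, $U^2$, $UJ^2$, $WJ^2$, $W'J^2$, $UW$ and $UW'$. We abbreviate $a=\omega_\alpha$, $b=\omega_\beta$ and $C_n=[J_{n\alpha},J_{n\beta}]$, suppress the indices $\alpha\beta$ of $U$ and $W$, and sum over modes. Operators of different nucleons commute, so a commutator of one-body operators is a one-body operator.

\paragraph{Terms $J^2$ and $J^4$.}
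The second order is $H_2=-J_\beta^2/2b^2$, whose two-body part is the Yukawa term. The fourth order is
\[
H_4=\frac1{4ab}\Big[-\frac{J_\alpha J_\beta^2J_\alpha}{a^2(a+b)}-\frac{J_\alpha J_\beta J_\alpha J_\beta}{ab(a+b)}+\frac{\{J_\alpha^2,J_\beta^2\}}{2a^2b}\Big]
=-\frac{[J_\alpha,[J_\alpha,H_2]]}{4a^3}-\frac{[J_\alpha,J_\beta]^2}{8a^2b^2(a+b)},
\]
where we used $\frac1{a^2(a+b)}=\frac1{a^2b}-\frac1{ab(a+b)}$. In the double commutator, only the two-body part of $H_2$ gives two-body terms. If both $J_\alpha$ belong to the same nucleon, the result is the first term of (\ref{dJ}). The other two-body terms add up, after symmetrization in $a$ and $b$, to
\begin{equation}\label{CC}
C_1C_2\Big[\frac{a+b}{4a^3b^3}-\frac1{4a^2b^2(a+b)}\Big]=C_1C_2\,\frac{a^2+ab+b^2}{4a^3b^3(a+b)} .
\end{equation}

\paragraph{Terms $U^2$ and $UJ^2$.}
In terms of ladder operators $\hat a$,
\[
U_{\alpha\beta}\phi_\alpha\Pi_\beta=\frac{iU}{4\sqrt{ab}}\Big[(b-a)(\hat a_\alpha^\dagger\hat a_\beta^\dagger-\hat a_\alpha\hat a_\beta)-2(a+b)\hat a_\alpha^\dagger\hat a_\beta\Big].
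\]
The two-body part of the second order is
\begin{equation}\label{UU}
-U_1U_2\frac{(a-b)^2}{4ab(a+b)}=\frac{U_1U_2}{a+b}-\frac{U_1U_2}4\Big(\frac1a+\frac1b\Big).
\end{equation}
By completeness of the modes, the last term is supported at $\bm r=0$. The same holds for the term of order $U^2$ generated by the Legendre transformation from (\ref{LN}) to (\ref{HI}). The third order is
\[
-\frac{i(a+b)}{4a^2b^2}J_\alpha UJ_\beta-\frac{i(b-a)}{4ab^2(a+b)}\big(UJ_\alpha J_\beta-J_\beta J_\alpha U\big).
\]
If one $J$ belongs to the same nucleon as $U$, its mode sum is a loop with a single derivative, which vanishes. If both belong to the other nucleon, symmetrization gives
\begin{equation}\label{UC}
-\frac i8(U_1C_2+C_1U_2)\frac{(a+b)^2-(a-b)^2}{a^2b^2(a+b)}=-\frac i2\,\frac{U_1C_2+C_1U_2}{ab(a+b)} .
\end{equation}
The denominators can be factorized by a frequency integral, a device familiar from van der Waals forces and from two pion exchange in the vacuum \cite{rijken}:
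\[
\frac2\pi\fp\frac{\{\omega^2,\ 1,\ \omega^{-2}\}\,d\omega}{(\omega^2+a^2)(\omega^2+b^2)}
=\Big\{\frac1{a+b},\ \frac1{ab(a+b)},\ -\frac{a^2+ab+b^2}{a^3b^3(a+b)}\Big\}.
\]
The sum of (\ref{CC}), (\ref{UU}) and (\ref{UC}) at $\bm r\ne0$ is then Eq.~(\ref{master2}).

\paragraph{Terms with $W$ and $W'$.}
The third order with one $W$ is
\[
\frac{J_\alpha WJ_\beta}{4a^2b^2}+\frac{WJ_\alpha J_\beta+J_\beta J_\alpha W}{4ab^2(a+b)}
=\frac{4J_\alpha WJ_\beta+\{W,\{J_\alpha,J_\beta\}\}}{16a^2b^2}+\frac{(a-b)\,[W,[J_\alpha,J_\beta]]}{16a^2b^2(a+b)} .
\]
The last term is a one-body operator. In the first term take $W=W_1$. If both $J$ belong to nucleon 2, one obtains (\ref{master3}). If there is one $J$ on each nucleon, one obtains $\{W_1,J_{1\alpha}\}J_{2\beta}/2a^2b^2$, which is the second term of (\ref{dJ}).

For $W'$, the first term on the left is multiplied by $ab$ and the second by $-ab$. The two cancel, because $W'$ is proportional to the unit spin-isospin matrix. The products $UW$ and $UW'$ are proportional to $[U,W]$ and $[U,W']$, since the pair creation amplitude of $U$ is anti-Hermitian while those of $W$ and $W'$ are Hermitian. They have no two-body part.

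\paragraph{One-body insertions and $1/m_N$ terms.}
Let $h$ be a one-body operator without pion fields, such as the kinetic energy, the Zeeman energy or the term left by normal ordering $W$. To first order in $h$ and second order in $J$, it adds
\[
\frac{J_\alpha hJ_\alpha-\frac12\{J_\alpha^2,h\}}{2a^3}=-\frac{[J_\alpha,[J_\alpha,h]]}{4a^3}
\]
to $H_{\rm eff}$, and this is a one-body operator. A one pion vertex with a time derivative, $J'_\alpha\Pi_\alpha$, of which the $1/m_N$ recoil vertex is an example, adds $-i[J_\alpha,J'_\alpha]/2a$. This is again a one-body operator. Two-body terms with two powers of $1/m_N$, or with one power and a loop, have $\nu\ge4$.

\begin{thebibliography}{99}

\bibitem{yukawa} H. Yukawa, Proc. Phys.-Math. Soc. Japan 17, 48 (1935).

\bibitem{weinberg} S. Weinberg, Phys. Lett. B 251, 288 (1990); Nucl. Phys. B 363, 3 (1991).

\bibitem{ORK} C. Ord\'o\~nez, L. Ray, U. van Kolck, Phys. Rev. C 53, 2086 (1996).

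\bibitem{KBW} N. Kaiser, R. Brockmann, W. Weise, Nucl. Phys. A 625, 758 (1997).

\bibitem{EGM} E. Epelbaum, W. Gl\"ockle, U.-G. Mei\ss ner, Nucl. Phys. A 637, 107 (1998).

\bibitem{review} P. Adhikari et al., Strongly interacting matter in extreme magnetic fields, arXiv:2412.18632.

\bibitem{NPLQCD} W. Detmold et al., Phys. Rev. Lett. 116, 112301 (2016).

\bibitem{BLV} F. L. Braghin, M. Loewe, C. Villavicencio, The Yukawa potential under weak magnetic field, arXiv:2308.12122.

\bibitem{vertex} Magnetic field induced anomalous pion couplings, arXiv:2511.14053; A. Ayala, F. Fialho, A. Lara, A. Mizher, J. Rend\'on, Magnetic field modifications to the pion-quark vertex in the Linear Sigma Model with quarks, arXiv:2608.01701.

\bibitem{MHTH} D. Miura, M. Hongo, H. Taya, T. Hatsuda, One-pion exchange potential in a strong magnetic field, arXiv:2510.26544.

\bibitem{tiburzi} B. C. Tiburzi, Hadrons in strong electric and magnetic fields, arXiv:0808.3965; A. Deshmukh, B. C. Tiburzi, Octet baryons in large magnetic fields, arXiv:1709.04997.

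\bibitem{masses} J. O. Andersen, JHEP 10, 005 (2012); P. Adhikari, B. C. Tiburzi, Chiral symmetry breaking and pion decay in a magnetic field, arXiv:2406.00818.

\bibitem{PMR} T.-S. Park, D.-P. Min, M. Rho, Nucl. Phys. A 596, 515 (1996).

\bibitem{pastore} S. Pastore, L. Girlanda, R. Schiavilla, M. Viviani, R. B. Wiringa, Electromagnetic currents and magnetic moments in $\chi$EFT, Phys. Rev. C 80, 034004 (2009), arXiv:0906.1800.

\bibitem{kolling} S. K\"olling, E. Epelbaum, H. Krebs, U.-G. Mei\ss ner, Phys. Rev. C 80, 045502 (2009), arXiv:0907.3437; Phys. Rev. C 84, 054008 (2011), arXiv:1107.0602.

\bibitem{lagr} N. Fettes, U.-G. Mei\ss ner, S. Steininger, Nucl. Phys. A 640, 199 (1998); R. Machleidt, D. R. Entem, Phys. Rep. 503, 1 (2011).

\bibitem{schwinger} J. Schwinger, Phys. Rev. 82, 664 (1951).

\bibitem{gA} J. Kambor, M. Moj\v zi\v s, JHEP 04, 031 (1999); V. Bernard, U.-G. Mei\ss ner, Phys. Lett. B 639, 278 (2006).

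\bibitem{PSG} S. Pastore, R. Schiavilla, J. L. Goity, Electromagnetic two-body currents of one- and two-pion range, arXiv:0810.1941.

\bibitem{EGM05} E. Epelbaum, W. Gl\"ockle, U.-G. Mei\ss ner, Nucl. Phys. A 747, 362 (2005).

\bibitem{okubo} S. Okubo, Prog. Theor. Phys. 12, 603 (1954).

\bibitem{rijken} Th. A. Rijken, Ann. Phys. 208, 253 (1991).

\end{thebibliography}
\end{document}
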